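# Irreversible separatrix crossing and phase locking in the untruncated NLSE and Dysthe equation with forcing and damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wind forcing has been observed to move a modulated wave train across the separatrix of modulation instability (MI) and to remove the phase shift between its recurrences. Existing explanations truncate the spectrum, or expand in a weak modulation and a weak gain. We prove the effect without either approximation, for the nonlinear Schrödinger equation (NLSE) and, below an explicit steepness, for the Dysthe equation, with frequency-independent gain. The separatrix can only be crossed inward under forcing and outward under damping. Inside it the modulation is phase-locked; for the NLSE this holds until the second harmonic becomes unstable, and that limit is sharp. We bound the number of recurrences that can precede the crossing, and give a crossing criterion valid for every gain profile. We also show that exceptional inputs which avoid the crossing always exist, and that damping expels every solution. Finally, we prove that an open set of NLSE solutions starts outside the MI-band and ends up locked forever under unlimited forcing.

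## I. Introduction

The NLSE governs weakly nonlinear wave envelopes on deep water and in optical fibers. Its plane wave is unstable to long modulations [1], which grow and decay in a Fermi-Pasta-Ulam-Tsingou recurrence. There are two types of recurrence, separated by the Akhmediev breather (AB) [2,3]. In period-1 (P1) solutions, successive crests are aligned. In period-2 (P2) solutions, they are shifted by half a modulation period.

Gain and loss select between the two. Damping produces the shift in wave tanks [4], and gain removes it in simulations [5]. Armaroli *et al.* [6] found both attractions in a three-wave truncation. Eeltink *et al.* [7] then observed the crossing from P2 to P1 under wind. Their three-wave simulations also showed a wave that starts outside the MI-band and is forced into a single lobe of the phase plane.

The most quantitative theory is that of Coppini, Grinevich and Santini [8]. It gives the position of each crest to leading order in the initial modulation and the gain δ, over distances ξ with |δ|ξ² ≪ 1. Vanderhaegen *et al.* [9,10] measured the critical losses and gains for crossing after *n* cycles. They compared them with this theory and with a three-wave energy balance. The method of Ref. [8] relies on integrability, which the Dysthe equation [11] lacks. Even the conservative Dysthe breather has only recently been constructed, in Galerkin truncations [12].

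In this paper we keep all modes, and allow modulations and gains of any size. From the invariants of Fedele and Dutykh [13] we build an energy that vanishes on the separatrix, and we show that it is monotone after normalization. A sharp inequality then turns negative energy into phase locking. We use these two facts to determine when the crossing must occur, and to follow the wave under long damping and unlimited forcing. Unlike Ref. [8], we obtain rigorous bounds rather than the positions of individual crests.

## II. Theory

We use the model of Ref. [7],

$$
a_\xi+\tfrac i2a_{\tau\tau}+i|a|^2a=\delta a+\epsilon\left(8|a|^2a_\tau+2a^2a^*_\tau+2ia\,|D|\,|a|^2\right). \tag{1}
$$

Here $a$ is the envelope, $\xi$ is distance, $\tau$ is time and $\epsilon\ge0$ is the steepness. The operator $|D|=\mathcal H\partial_\tau$ multiplies each Fourier mode by the modulus of its frequency. The NLSE is the case $\epsilon=0$. The net gain $\delta$ is any continuous function of $\xi$.

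We omit the higher-order gain $i\delta_1a_\tau$ of Ref. [7]. Its growth rate is unbounded in frequency, so it requires a spectral cutoff. We return to it in Sec. II B.

Let $a\neq0$ have period $2\pi/\Omega$. Put $u(\xi,\tau)=\Omega^{-1}a^*(\xi/\Omega^2,\tau/\Omega)$, and rename $\epsilon\Omega$ and $\delta/\Omega^2$ as $\epsilon$ and $\delta$. Then $u$ has period $2\pi$ and

$$
u_\xi=\tfrac i2u_{\tau\tau}+i\Phi u+\epsilon(6\rho u_\tau+2\rho_\tau u)+\delta u,\qquad \rho=|u|^2,\quad \Phi=\rho-2\epsilon|D|\rho. \tag{2}
$$

Brackets denote period averages, $f_k=\langle fe^{-ik\tau}\rangle$, and a prime denotes $d/d\xi$. With $j=\mathrm{Im}(u^*u_\tau)$, we define

$$
\begin{aligned}
N&=\langle\rho\rangle &&\text{norm},\\
p&=\langle j\rangle/N &&\text{spectral mean},\\
S&=\langle|u_\tau-ipu|^2\rangle=\textstyle\sum_k(k-p)^2|u_k|^2 &&\text{spectral spread},\\
V&=\langle(\rho-N)^2\rangle &&\text{intensity variance}.
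\end{aligned}
$$

In the NLSE, harmonic $k$ is unstable when $k^2<4N$. The fundamental therefore enters the MI-band at $N=1/4$ and is the most unstable frequency at $N=1/2$. The second harmonic enters at $N=1$.

Throughout, we assume

$$
m\equiv\epsilon N\le 1/14, \tag{3}
$$

which is no restriction for the NLSE. Our statements concern smooth solutions for as long as they exist. They are global for the NLSE. We do not address existence for the nonlocal Dysthe equation; see Ref. [14] for local variants.

### A. Conservative dynamics

For $\delta=0$, Eq. (2) gives

$$
\rho_\xi=-(j-5\epsilon\rho^2)_\tau,\qquad
j_\xi=-\left(|u_\tau|^2-\tfrac14\rho_{\tau\tau}\right)_\tau+\rho\Phi_\tau+\epsilon(10\rho_\tau j+6\rho j_\tau). \tag{4}
$$

Integration by parts yields

$$
\begin{gathered}
\langle j\rangle'=4\epsilon\langle\rho_\tau j\rangle,\qquad V'=2\langle\rho_\tau j\rangle,\qquad \langle\rho^3\rangle'=6\langle\rho\rho_\tau j\rangle,\\
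\langle|u_\tau|^2\rangle'=2\langle\Phi_\tau j\rangle+10\epsilon\langle\rho_\tau|u_\tau|^2\rangle,\qquad
\langle\rho\Phi\rangle'=2\langle\Phi_\tau j\rangle-10\epsilon\langle\rho^2\Phi_\tau\rangle,\\
\langle\rho j\rangle'=\langle\rho_\tau|u_\tau|^2\rangle+\langle\rho^2\Phi_\tau\rangle+8\epsilon\langle\rho\rho_\tau j\rangle .
\end{gathered}
$$

Hence $N$ is conserved, as are the two invariants of Ref. [13],

$$
q=p-2\epsilon V/N,\qquad H=\left\langle|u_\tau|^2-\rho\Phi-10\epsilon\rho j+\tfrac{40}3\epsilon^2\rho^3\right\rangle .
$$

We subtract from $H$ its value on a plane wave with the same $N$ and $q$:

$$
E=H-\left(q^2N-N^2-10\epsilon qN^2+\tfrac{40}3\epsilon^2N^3\right).
$$

The level $E=0$ contains the plane waves and every conservative orbit asymptotic to one, including the AB. We call this level the *separatrix*, and $E<0$ its *inside*. For the NLSE, $E=S-V$. On balanced three-wave states this is, up to normalization, the three-wave Hamiltonian measured from its saddle.

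Put $\bar\rho=N+V/N$ and

$$
W=\langle\rho(\rho-\bar\rho)^2\rangle,\qquad X=\langle(\rho-\bar\rho)(j-p\rho)\rangle,\qquad B=\sum_k|k||\rho_k|^2 .
$$

We have $\langle\rho j\rangle=X+p(N^2+V)$ and $\langle\rho^3\rangle=W+N\bar\rho^2$. Substitution gives

$$
\begin{gathered}
E=S+E^{(2)}+E^{(3)},\\
E^{(2)}=-(1+6\epsilon p)V+2\epsilon B-10\epsilon X,\qquad
E^{(3)}=\tfrac43\epsilon^2\left(10W+7V^2/N+5NV\right).
\end{gathered} \tag{5}
$$

The three terms are homogeneous of degrees 1, 2 and 3 in the intensity.

To complete the square, define

$$
z=u_\tau-i[p+5\epsilon(\rho-\bar\rho)]u,\qquad J=\mathrm{Im}(u^*z),\qquad F=\langle(|u|_\tau)^2\rangle,\qquad U=\langle J^2/\rho\rangle ,
$$

where the last integrand is set to zero on $\rho=0$. Then $F\le S$ and $F+U=\langle|z|^2\rangle=S-10\epsilon X+25\epsilon^2W$. With the effective nonlinearity $g=1+6\epsilon q$,

$$
E=F+U-gV+2\epsilon B-\tfrac13\epsilon^2\left(35W+8V^2/N-20NV\right). \tag{6}
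$$

Three inequalities take the place of the truncation. With $G=\sum_{k\ne0}|\rho_k|^2/k^2$,

$$
V^2\le4NFG,\qquad W\le4N^2F,\qquad V^2\le2N^2(2B-V). \tag{7}
$$

For the first, let $f$ be the zero-mean primitive of $\rho-N$. Since $\langle f_\tau f^2\rangle=0$, we have $\langle\rho f^2\rangle=NG$. The Cauchy-Schwarz inequality applied to $V=-2\langle|u|_\tau\,|u|f\rangle$ gives the claim. This is a periodic version of Bogomolny's square-completion argument [15].

For the second, suppose $\rho>0$ and use the $2\pi$-periodic coordinate $y$ with $dy=\rho\,d\tau/N$. In this coordinate $\rho$ has mean $\bar\rho$ and variance $W/N$, while $\rho_y^2$ has mean $4NF$. The claim is then Wirtinger's inequality. If $\rho$ has zeros, add a positive constant and let it tend to zero.

For the third, the numbers $x_k=|\rho_k|^2/N^2$ lie in $[0,1]$. Thus $(\sum_{k\ge1}x_k)^2=\sum_{k\ge1}x_k(x_k+2\sum_{1\le l<k}x_l)\le\sum_{k\ge1}(2k-1)x_k$.

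The definition of $G$ gives

$$
G\le\min\left\{V,\ \tfrac{\pi^2}3N^2,\ \tfrac14V+\tfrac32|\rho_1|^2\right\}. \tag{8}
$$

We combine these three bounds with the first inequality of (7), using $2\sqrt{NFG}\le NF/2+2G$ for the last:

$$
V\le4NF,\qquad V^2\le\tfrac{4\pi^2}3N^3F,\qquad V\le NF+6|\rho_1|^2. \tag{9}
$$

The improved constant when $\rho_1=0$ is analogous to Aubin's improved Sobolev inequalities [16].

Inserting (7) into (6) gives

$$
NE\ge NU+\left(1-\tfrac{140}3m^2\right)NF+\left(2m-\tfrac{32}3m^2\right)B+(12m^2-gN)V. \tag{10}
$$

By (3), the coefficient of $NF$ is at least $16/21$, and that of $B$ is nonnegative. Also $\sqrt S\le\sqrt{F+U}+5\epsilon\sqrt W\le\frac{12}7\sqrt{F+U}$. Therefore

$$
F+U\le\tfrac{21}{16}(E+gV),\qquad S\le4(E+gV). \tag{11}
$$

#### 1. Outside the MI-band

Using $NF\ge V/4$ and $B\ge V$ in (10), we find

$$
NE\ge\left(\tfrac14+2m-\tfrac{31}3m^2-gN\right)V\ge\left(\tfrac14-gN\right)V. \tag{12}
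$$

The inside of the separatrix is thus empty when $gN\le1/4$. This is the full-spectrum version of the single well of the three-wave model.

#### 2. Inside the MI-band

Now use $NF\ge V-6|\rho_1|^2$ and $B\ge2V-2|\rho_1|^2$. The right side of (10) is then at least

$$
NU+(1-gN)V-6|\rho_1|^2+4m(1-14m)\left(V-2|\rho_1|^2\right)+\left(4m+\tfrac{568}3m^2\right)|\rho_1|^2 .
$$

The last two terms are nonnegative, so

$$
NE\ge NU+(1-gN)V-6|\rho_1|^2. \tag{13}
$$

For $gN\le1$, only the fundamental harmonic of the intensity can make the energy negative, however many modes are excited.

### B. Nonconservative dynamics: Damping and forcing

The gain term makes a functional of degree $n$ in the intensity grow at the rate $2n\delta$. The other terms of Eq. (2) conserve $N$, $q$ and $E$. Equation (5) therefore gives the exact laws

$$
N'=2\delta N,\qquad q'=-4\delta\epsilon\frac VN,\qquad \left(\frac E{N^2}\right)'=-2\delta\,\frac{S-E^{(3)}}{N^2}. \tag{14}
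$$

For $\epsilon=0$ the last law is the usual energy balance, whose three-wave form is used in Refs. [9,10]. For the Dysthe equation its sign has to be established. By (7), when $V>0$,

$$
7V^2/N+5NV\le4F\,G\,(7+5N^2/V).
$$

If $V\le6N^2$, then (8) gives $G\le3N^2$ and $G\le V$, so $G(7+5N^2/V)\le26N^2$. If $V>6N^2$, the same expression is at most $\frac{47}6\cdot\frac{\pi^2}3N^2<26N^2$. Adding $10W\le40N^2F$, we obtain

$$
0\le E^{(3)}\le192\,m^2S\le\tfrac{48}{49}S. \tag{15}
$$

For the NLSE, the direction of crossing also tolerates some frequency dependence of the gain. Let mode $k$ have a bounded gain $\gamma(k)$ with Lipschitz constant $L$. The gain contributes at most $2S\sup\gamma$ to $S'$. It contributes $4\gamma(p)V$ to $V'$, with an error at most $4L\sqrt{S(W+V^2/N)}\le17LNS$, by Cauchy-Schwarz, (7) and (9). On $E=0$ this gives $E'\le[2\sup\gamma-4\gamma(p)+17LN]S$, which is negative for a modulated wave and a sufficiently flat positive gain.

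## III. Setup and parameters

### A. Parameter range and initial conditions

In the variables of Eq. (1), condition (3) reads $\epsilon\langle|a|^2\rangle/\Omega\le1/14$. For the phase portrait of Ref. [7] ($\epsilon=0.05$, $\Omega=\sqrt2$), it holds on the whole range $N\le1$. It also holds for the parameters of their experiments outside the MI-band. Their breather experiment has a nominal value of 0.085, slightly beyond our bound.

Initial conditions are arbitrary unless stated otherwise. A subscript 0 on $N$, $E$, $q$, $g$ or $m$ denotes the initial value. One special input is the harmonically perturbed plane wave with sideband fraction $0<\eta<1$ and relative phase $\psi$,

$$
u(0,\tau)=\sqrt{N_0}\left(\sqrt{1-\eta}+\sqrt{2\eta}\,e^{-i\psi/2}\cos\tau\right). \tag{16}
$$

### B. Phase extraction

We locate the modulation crest $\tau_*$ by writing $\rho_1=|\rho_1|e^{-i\tau_*}$. With the velocity $v=p-5\epsilon\bar\rho$, the flux in (4) equals $J+v\rho$. Hence

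$$
\rho_1'=(2\delta-iv)\rho_1-iJ_1,\qquad \tau_*'=v+\mathrm{Re}\frac{J_1}{\rho_1},\qquad |J_1|^2\le NU, \tag{17}
$$

where the last bound is Cauchy-Schwarz.

For the state (16) in the NLSE, $|J_1/\rho_1|=\frac12|\tan(\psi/2)|$. The ratio $|J_1/\rho_1|$ thus extends the three-wave phase to the full spectrum. It is bounded on a P1 orbit and diverges at each P2 phase shift.

For NLSE solutions that are even in $\tau$, $\rho_1$ is real, and a phase shift is a change of its sign. The Dysthe equation has no such symmetry, and its crests drift. In that case *phase locking* means an a priori bound on $|J_1/\rho_1|$, which excludes a jump of the crest however weak the modulation becomes.

## IV. Results and Discussion

**Result 1 (one-way crossing and locking).** *Consider a solution of Eq. (2) that satisfies (3) and is not a plane wave.*

*(a) $E/N^2$ decreases strictly where $\delta>0$ and increases strictly where $\delta<0$. Under forcing alone the separatrix is crossed at most once, and inward. Under damping alone it is crossed at most once, and outward.*

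*(b) Let $E(\xi_c)<0$ and $\delta\ge0$ for $\xi\ge\xi_c$. At every $\xi\ge\xi_c$ with $gN\le1$,*

$$
|\rho_1|^2\ge\frac{|E(\xi_c)|}{6N(\xi_c)^2}\,N^3,\qquad |\tau_*'-v|\le\left|\frac{J_1}{\rho_1}\right|\le\sqrt6 . \tag{18}
$$

*In particular, an even NLSE solution undergoes no further phase shift while $N\le1$.*

*Proof.* Part (a) follows from (14) and (15) once we know that $S$ never vanishes. Since $u^*(u_\tau-ipu)=\frac12\rho_\tau+i(j-p\rho)$,

$$
|\rho_\tau(j-p\rho)|\le\rho\,|u_\tau-ipu|^2. \tag{19}
$$

Hence $|V'|\le4|\delta|V+2S\max\rho$. Together with (11) and (14), this gives $|E'|+|V'|\le C(|E|+V)$ on compact intervals. If $S=0$ at one point, then $E=V=0$ there. Gronwall's lemma and (11) then give $S\equiv0$, so the solution is a plane wave.

For (b), Eq. (13) gives $6|\rho_1|^2\ge N|E|+NU$. The two bounds follow from the monotonicity of $E/N^2$ and from (17). ∎

Forcing cannot increase $g$, by (14). For a centered input spectrum $g_0\le1$, so $N\le1$ suffices for the Dysthe equation as well.

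For the NLSE, neither threshold in (b) can be improved. The even state $u=A+\beta\cos2\tau+i\gamma\cos\tau$, with real coefficients, has

$$
\rho_1=0,\qquad |J_1|=\tfrac12\left|\gamma\left(A-\tfrac32\beta\right)\right|,\qquad
E=2\beta^2+\tfrac12\gamma^2-\tfrac12\left(2A\beta+\tfrac12\gamma^2\right)^2-\tfrac18\beta^4 .
$$

By (17), $\rho_1$ changes sign at this state whenever $J_1\ne0$. Taking $\beta=0$ and $\gamma$ small gives a phase shift at arbitrarily small $E>0$. For any $N>1$, taking $0<\gamma\ll\beta\ll1$ gives a phase shift with $E<0$.

### A. Attraction by forcing

We next ask when the crossing must take place. Let $\delta\ge0$ on $[0,\ell]$, and put $N_\ell=N(\ell)$ and $\kappa=1-192\epsilon^2N_\ell^2$. We call a solution *captured* if $E(\ell)<0$.

We measure the depth of modulation by $\Sigma=\langle\mu\ln\mu\rangle$, where $\mu=\rho/N$. It vanishes for uniform intensity and is positive otherwise. We also set $\Lambda(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part.

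**Result 2 (capture).** *Under (3), either of the following conditions implies capture.*

*(a) The gain satisfies $\delta\ge\delta_*>0$, and $\Sigma$ goes through $n$ cycles, each rising and falling by at least $d>0$, with*

$$
n>\frac{N_\ell E_0}{4\kappa\,\delta_*\,d\,N_0^2}. \tag{20}
$$

*(b) The initial condition satisfies*

$$
\frac{E_0}{N_0}<\frac{\kappa\,\Lambda(q_0)}{1+8\epsilon N_\ell}\left(1-\frac{N_0}{N_\ell}\right). \tag{21}
$$

*Proof.* By (14) and (15),

$$
\frac{E(\ell)}{N_\ell^2}\le\frac{E_0}{N_0^2}-2\kappa\int_0^\ell\frac{\delta S}{N^2}\,d\xi . \tag{22}
$$

(a) We use the bound on the rate of change of entropy familiar from optimal transport [17]. For any gain, $\mu_\xi=-(j-5\epsilon\rho^2)_\tau/N$. A function of $\rho$ multiplied by $\rho_\tau$ has zero average. For $\nu>0$, Eq. (19) therefore gives

$$
\left|\langle(\mu+\nu)\ln(\mu+\nu)\rangle'\right|=\frac1N\left|\left\langle\frac{\rho_\tau(j-p\rho)}{\rho+\nu N}\right\rangle\right|\le\frac SN .
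$$

Integrating over each rise and fall and letting $\nu\to0$, we find $\int_0^\ell(S/N)\,d\xi\ge2nd$. The claim follows from (22).

(b) The weights $|u_k|^2/N$ form a distribution on the integers with mean $p$ and variance $S/N$. Averaging $(k-\lfloor p\rfloor)(k-\lfloor p\rfloor-1)\ge0$ gives $S/N\ge\Lambda(p)$.

Put $Z(\xi)=\int_0^\xi(S/N)\,dN$. By (9) and (14), $|p-q|\le8\epsilon S$ and $|q-q_0|\le8\epsilon Z$. Since $\Lambda$ has Lipschitz constant 1,

$$
S/N\ge\Lambda(q_0)-8\epsilon S-8\epsilon Z,\qquad\text{so that}\qquad [(1+8\epsilon N)Z]'\ge\Lambda(q_0)N' .
$$

Thus $Z\ge\lambda(N-N_0)$, with $\lambda=\Lambda(q_0)/(1+8\epsilon N_\ell)$. Integrating by parts,

$$
2\int_0^\ell\frac{\delta S}{N^2}\,d\xi=\int\frac{dZ}{N^2}=\frac{Z(\ell)}{N_\ell^2}+2\int\frac{Z\,dN}{N^3}\ge\lambda\left(\frac1{N_0}-\frac1{N_\ell}\right).
$$

Equation (22) completes the proof. ∎

Part (a) says that a forced wave cannot keep recurring outside the separatrix. It is a rigorous, finite-amplitude counterpart of the $1/n$ law for the critical gain [8,10].

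Part (b) involves only the input and the total amplification. As an example, take the NLSE with the two-frequency input $\sqrt{N_0}(\sqrt{1-\eta}+\sqrt\eta\,e^{i\tau})$, a type of signal that is amplified in fibers to generate pulse trains [18]. Here $q_0=\eta$ and $E_0/N_0=\eta(1-\eta)(1-2N_0)$, so (21) reduces to $N_\ell>1/2$. With (12), we conclude that *every such input launched outside the MI-band crosses the separatrix between $N=1/4$ and $N=1/2$*, whatever its amplitude ratio and the gain profile.

For balanced NLSE inputs $\Lambda(q_0)=0$, and capture can fail.

**Result 3 (exceptional phases).** *Consider the NLSE with input (16), constant $\delta>0$, and fixed $1/4<N_0<N_\ell<1$.*

*(a) For every $\eta$ and $\delta$, at least one phase $\psi$ is not captured.*

*(b) There is $c>0$, depending only on $N_0$ and $N_\ell$, such that for $\delta\le c$ and $\eta\le c\delta$ the uncaptured phases lie, modulo $2\pi$, in an arc of length $e^{-c/\delta}$.*

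*Proof.* (a) If all phases were captured, Result 1 would make $\rho_1(\ell)$ a real, continuous, nonvanishing function of $\psi$. But $\psi\to\psi+2\pi$ translates the solution by half a period and reverses the sign of $\rho_1$.

(b) For an uncaptured solution, (14) gives $0\le E\le C\eta$ and $\int_0^\ell S\,d\xi\le C\eta/\delta$. By (9) and (17), $|(|\rho_1|^2/N^2)'|\le CS$, so $|\rho_1|^2\le C\eta/\delta$. Equation (13) then bounds $V$, and hence $S=E+V$, by $C\eta/\delta$.

For small $c$, the function $w=u/\langle u\rangle-1$ therefore satisfies $\|w\|_{H^1}\le r\equiv C\sqrt{\eta/\delta}$ on $[0,\ell]$. It obeys

$$
w_\xi=\tfrac i2w_{\tau\tau}+\frac{iN(1+w)}{1+\langle|w|^2\rangle}\left(|1+w|^2-\langle|1+w|^2(1+w)\rangle\right).
$$

The last term is $2iN\,\mathrm{Re}\,w$ plus a remainder with Lipschitz constant $O(r)$ in $H^1$.

We now apply a standard cone argument. Write the difference of two such functions as $\sum_{k\ge1}(\alpha_k+i\beta_k)\cos k\tau$. Apart from the remainder, $\alpha_k'=\frac12k^2\beta_k$ and $\beta_k'=(2N-\frac12k^2)\alpha_k$. With $\sigma=\sqrt{N-1/4}$ and $\sigma_0=\sigma(0)$, define

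$$
x=|2\sigma\alpha_1+\beta_1|,\qquad y^2=(2\sigma\alpha_1-\beta_1)^2+\sum_{k\ge2}\left[(k^2-4N)\alpha_k^2+k^2\beta_k^2\right].
$$

Then $x+y$ is equivalent to the $H^1$ norm of the difference, and

$$
x'\ge\sigma_0x-C(r+\delta)(x+y),\qquad y'\le C(r+\delta)(x+y).
$$

Fix $\gamma>0$ so that, at $\xi=0$, the cone $x\ge\gamma y$ contains every direction of the $(\alpha_1,\beta_1)$ plane at an angle of at least $\pi/8$ from the line $x=0$. For small $c$ this cone is invariant, and $x'\ge\sigma_0x/2$ in it.

Initially $w=\sqrt{2\eta/(1-\eta)}\,\zeta\cos\tau$, with $\zeta=e^{-i\psi/2}$. If two uncaptured values $\zeta,\tilde\zeta$ have their difference in the cone, the bound $x(\ell)\le Cr$ forces

$$
|\zeta-\tilde\zeta|\le C\delta^{-1/2}e^{-\sigma_0\ell/2},\qquad \ell=\frac{\ln(N_\ell/N_0)}{2\delta}. \tag{23}
$$

The same holds for the plane wave $\tilde\zeta=0$, for which (23) is impossible when $\delta$ is small. Every uncaptured $\zeta$ is thus within an angle $\pi/8$ of the line $x=0$. Up to the symmetry $\zeta\to-\zeta$, these values lie on a single arc. All chords of that arc belong to the cone, so (23) applies to every pair. Reducing $c$ gives the claim. ∎

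### B. Damping and behavior outside the MI-band

Under damping there are no exceptions.

**Result 4 (escape).** *Let $\delta<0$ be constant and $m_0\le1/14$. Then $E\ge0$ as soon as $g_0N\le1/8$; for the NLSE, as soon as $N\le1/4$. Moreover, the normalized envelope $b=u/\sqrt N$ satisfies*

$$
\|b(\xi+2\pi,\cdot)-b(\xi,\cdot+\pi)\|_{L^2}\le Ce^{-2|\delta|\xi}, \tag{24}
$$

*with $C$ independent of $\xi$.*

*Proof.* Suppose $E(\xi)<0$. Then $E<0$ on $[0,\xi]$, and $gN>1/4$ there by (12). This settles the NLSE case. In general, (9) and (11) give $V\le18gN^3$ on this interval, so

$$
g'=24|\delta|\epsilon^2V/N\le432|\delta|m^2g .
$$

Therefore $g\le g_0e^{108m_0^2}\le2g_0$, and $g_0N>1/8$.

For (24), put $e=E/N$, $e_+=\max(e,0)$ and $s=S/N$. By (9), $V\le4N^2\sqrt s$, so (11) gives $s\le C(e_++g^2)$. By (5), $e'=2\delta(E^{(2)}+2E^{(3)})/N$. Using $B\ge0$, $E^{(3)}\ge0$ and $|X|\le\sqrt{SW}\le2N^2s$, we find

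$$
e'\le\frac{2|\delta|}N\left(|g|V+12\epsilon^2\frac{V^2}N+10\epsilon|X|\right)\le CN(g^2+s),\qquad |g'|+|q'|\le CN\sqrt s .
$$

Since $N$ is integrable in $\xi$, Gronwall's lemma bounds $e_++g^2$. It follows that $s$, $q$ and $p$ are bounded, and so is $\|b\|_{H^1}$.

Equation (2) now gives $b_\xi=\frac i2b_{\tau\tau}+O(N)$ in $L^2$. Free propagation over a distance $2\pi$ multiplies mode $k$ by $e^{-i\pi k^2}=(-1)^k$, which is a translation by $\pi$. Duhamel's formula yields (24). ∎

The late stage is thus the half-period shift of the Talbot effect, which is the linear limit of P2 recurrence. That damping eventually suppresses MI is known [19]; Result 4 covers modulations of any size, with the Dysthe terms included. It does not assert that phase shifts begin immediately after the crossing, since positive energy can also be stored in stable harmonics.

### C. Symmetry breaking under unlimited forcing

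Constant forcing eventually takes $N$ beyond 1, where negative energy no longer ensures locking. The three-wave model cannot describe this stage, because the number of unstable harmonics grows without bound. Locking nevertheless survives below a second energy threshold.

**Result 5 (permanent locking).** *There is an absolute constant $C_*$ with the following property. Consider the NLSE with constant $\delta>0$, and suppose that for some $\theta>0$*

$$
\frac{E_0}{N_0^3}+\frac{C_*(1+\delta)}{N_0}\le-\frac{\pi^2}{12}-\theta . \tag{25}
$$

*Then $|\rho_1|\ge\frac2\pi\sqrt\theta\,N$ and $|J_1/\rho_1|\le\frac\pi2N$ for all $\xi\ge0$. In particular, an even solution never undergoes a phase shift.*

*Proof.* We first derive a replacement for (13). The quantity $G$ is the double average of $\rho(\tau)\rho(\tilde\tau)\Gamma(\tau-\tilde\tau)$, where for $|t|\le\pi$

$$
\Gamma(t)=\sum_{k\ne0}\frac{e^{ikt}}{k^2}=\frac{(\pi-|t|)^2}2-\frac{\pi^2}6\le\frac{\pi^2}{12}+\frac{\pi^2}4\cos t .
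$$

The inequality follows from $\pi-|t|\le\pi\cos(t/2)$. Since (7) gives $V\le F+NG$,

$$
E\ge U-\tfrac{\pi^2}{12}N^3-\tfrac{\pi^2}4N|\rho_1|^2 . \tag{26}
$$

In view of (17), it remains to show that $E/N^3$ never exceeds its initial value by more than $C_*(1+\delta)/N_0$.

We use a virial argument [20]. On a circle the virial weight must be cut somewhere, and we place the cut where the intensity is low. The choice is inspired by the fact that the density opposite an intrinsic mean on the circle cannot exceed the uniform density [21].

In the frame moving at the constant velocity $p$, Eq. (4) with gain becomes

$$
\mu_\xi=-J_\tau/N,\qquad \mu_{\xi\xi}=T_{\tau\tau}/N,\qquad T=|z|^2-\tfrac12\rho^2-\tfrac14\rho_{\tau\tau}.
$$

Consider an interval on which $N_a\le N\le2N_a$, and put $h=N_a^{-1/2}$. Fix a smooth even real function $\vartheta$ supported in $[-1,1]$ with $\int\vartheta^2=1$, and set $\chi(\tau)=h^{-1}\vartheta(\tau/h)^2$. Let $I(\xi,\tau)$ be the zero-mean periodic solution of $I_{\tau\tau}=1-\chi*\mu$, with convolution on the line. Then

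$$
I_{\xi\xi}=\frac{\langle T\rangle-\chi*T}N,\qquad |I_\xi|\le\frac{2\pi\langle|J|\rangle}N\le2\pi\sqrt{S/N}\le CN. \tag{27}
$$

The last step uses $E<0$, which persists by Result 1 and gives $S\le V\le CN^3$ by (9).

Fix $\xi$ and translate a minimum of $I$ to $\tau=0$. Then

$$
0\le I(4h)+I(-4h)-2I(0)=16h^2-\int_{-4h}^{4h}(4h-|\tau|)\,\chi*\mu\,d\tau\le16h^2-2h\int_{-h}^h\mu\,d\tau .
$$

The local mass $M=\int_{-h}^h\rho\,d\tau$ is thus at most $8hN$.

Put $Y^2=\int\chi|z|^2$ and $\phi=h^{-1/2}\vartheta(\tau/h)|u|$. The mass bound gives $\|\phi\|_2\le C\sqrt N$ and $\|\phi_\tau\|_2\le Y+CN$. Consequently

$$
\int\chi\rho^2\le M\|\phi\|_\infty^2\le M\|\phi\|_2\|\phi_\tau\|_2\le CN(Y+N),\qquad
\left|\int\chi_{\tau\tau}\rho\right|\le\frac{CM}{h^3}\le CN^2 .
$$

At the minimum, therefore, $\chi*T\ge Y^2-CN(Y+N)\ge-CN^2$.

The function $I_*(\xi)=\min_\tau I$ is semiconcave, being a minimum of uniformly $C^2$ functions. The singular part of $I_*''$ is thus nonpositive. Wherever $I_*$ is twice differentiable, $I_*''$ is at most $I_{\xi\xi}$ at a minimizer. Since $\langle T\rangle\le S-V/2$, we have $I_*''\le(S-V/2)/N+CN$ in the sense of distributions. By (14),

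$$
\left(\frac E{N^3}\right)'=-4\delta\,\frac{S-V/2}{N^3}\le-\frac{4\delta}{N^2}I_*''+\frac{C\delta}N .
$$

Integrate by parts, using $|I_*'|\le CN$ and $N'=2\delta N$. On any part of the interval, $E/N^3$ increases by at most $C(1+\delta)/N_a$. Summing over $N_a=2^nN_0$ completes the proof. ∎

The constant $\pi^2/12$ is optimal. Two equal solitons half a period apart have $\rho_1=0$ and $E/N^3\to-\pi^2/12$ as $N\to\infty$.

A single soliton $\pi N\,\mathrm{sech}(\pi N\tau)$, smoothly cut off, has $E/N^3\to-\pi^2/3$. For every $\delta>0$, condition (25) thus holds on a nonempty $H^1$-open set of even states. Following these solutions backward is the damped problem for $u^*(-\xi,\tau)$, so Results 1 and 4 apply.

Each of them therefore starts outside the MI-band, with the Talbot shift (24) in the far past. It enters the band, crosses the separatrix exactly once, and eventually stays in one lobe forever. This establishes, for an open set of solutions of the full NLSE, the symmetry-breaking scenario simulated with three waves in Ref. [7]. We do not know whether every captured solution reaches the level (25).

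## V. Conclusion

We have examined separatrix crossing under frequency-independent forcing and damping, without truncating the spectrum. There are five findings.

1. For the NLSE, and for the Dysthe equation under condition (3), the crossing goes one way only. After an inward crossing the modulation is phase-locked, up to a threshold that is sharp for the NLSE.
2. Forcing captures a wave after an explicitly bounded number of recurrences. It also captures every input that satisfies (21), for any gain profile.
3. Among balanced NLSE inputs, some phase always avoids capture. For weak modulation and gain, such phases occupy an exponentially short arc.
4. Damping expels every solution and leads to a phase-shifted Talbot recurrence.
5. In the NLSE, sufficiently far below the two-soliton energy, locking persists under unlimited forcing.

It remains open to treat steeper waves, and to include frequency-dependent gain in the Dysthe equation.
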